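\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Si{\Sigma}
\def\de{\delta}
\def\De{\Delta}
\def\be{\beta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\lan{\langle}
\def\ran{\rangle}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimal graphs of arbitrary codimension]
{Liouville and splitting theorems for minimal graphs of arbitrary codimension over manifolds of nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire minimal graphs of arbitrary codimension over a complete manifold $\Si$ with nonnegative Ricci curvature. If the graph has polynomial volume growth and its height grows sublinearly, then it is a horizontal slice. No bound on the slope, the $2$-dilation or the sectional curvature is assumed. The volume condition is automatic in codimension one, and in every codimension if the sectional curvature has a quadratically decaying lower bound. For small linear growth we obtain a global gradient estimate, and show that every tangent cone of $\Si$ at infinity splits off $\R^k$, where $k$ is the dimension of the affine span of the image. The proofs rest on a Cheng-Yau type estimate for elliptic systems, obtained by an iteration on Gram matrices of harmonic maps.
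\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Si$ is a connected, complete, non-compact Riemannian manifold of dimension $n\ge2$ with nonnegative Ricci curvature. Its gradient, divergence and Laplacian are written $D$, $\dv$ and $\De$. For a smooth map $u=(u^1,\dots,u^m):\Si\to\R^m$, put
$$G=\big(\lan Du^\alpha,Du^\mu\ran\big)_{\alpha,\mu=1}^m,\qquad v=\sqrt{\det(I+G)}.$$
The graph $M=\{(x,u(x))\,|\,x\in\Si\}$ is a minimal submanifold of $\Si\times\R^m$ exactly when $u$ solves the minimal surface system
\begin{equation}\label{MSS}
\dv\big(v\,(I+G)^{-1}Du\big)=0.
\end{equation}
In that case $u$ will be called a \emph{minimal graphic map}. We fix $p\in\Si$, and write $\rho=d(\cdot,p)$ and $B_r=\{\rho<r\}$.

For $m=1$ and $\Si=\R^n$, the gradient estimate of Bombieri-De Giorgi-Miranda \cite{BGM} shows that a solution is constant if its negative part is $o(\rho)$. Rosenberg-Schulze-Spruck \cite{RSS} extended this to nonnegative sectional curvature. Under the Ricci condition alone, Ding \cite{D0} and Colombo-Magliaro-Mari-Rigoli \cite{CMMR} treated positive solutions, and Colombo-Mari-Rigoli \cite{CMR} allowed a negative part of order $\rho/\log\rho$. The sharp rate was reached by Ding \cite{D}.

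\begin{theorem}[\cite{D}]\label{Ding}
For $m=1$, a solution of \eqref{MSS} on $\Si$ with $\max\{-u,0\}=o(\rho)$ is constant.
\end{theorem}

Ding also bounded the gradient when the growth is linear with a small rate. By Colombo-Gama-Mari-Rigoli \cite{CGMR}, a nonconstant solution of this kind forces the tangent cones of $\Si$ at infinity to split off a line.

Let us turn to $m\ge2$, where the known Liouville theorems concern $\Si=\R^n$. M.-T. Wang \cite{W} proved one for area-decreasing maps, and Ding-Jost-Xin \cite{DJX} for maps of bounded $2$-dilation. (The $2$-dilation is the product of the two largest singular values of $Du$.) Savin's regularity theorem \cite{Sa} implies that sublinear solutions on $\R^n$ are constant without any condition on $Du$. Colding-Minicozzi \cite{CM} showed that a proper minimal submanifold of Euclidean space whose height grows like a power less than one has Euclidean volume growth.

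The methods above do not reach the system \eqref{MSS} on $\Si$. A minimal graph of higher codimension need not minimize area, or even be stable, by Lawson-Osserman \cite{LO}. The Bochner formula for $\log v$ contains an indefinite quadratic form in the second fundamental form, and it involves sectional curvatures of $\Si$ however small $Du$ is. The arguments of \cite{Sa,CM} use the full Hessian of the Euclidean distance.

Denote by
$$V(r)=\mathcal H^n\big(M\cap(B_r\times\R^m)\big)=\int_{B_r}v$$
the volume of $M$ over $B_r$. We say that $M$ has \emph{polynomial volume growth} if $V(r)\le r^N$ for some $N\geq1$ and all large $r$. Our first result gives the sharp growth rate in every codimension.

\begin{theorem}\label{Liouville}
Let $u:\Si\to\R^m$ be a minimal graphic map with $|u|=o(\rho)$ at infinity. If $M$ has polynomial volume growth, then $u$ is constant. If $u$ is bounded, it is enough that $\log V(r)=o(r)$.
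\end{theorem}

Linear maps on $\R^n$ show that $o(\rho)$ cannot be improved. In many situations the volume condition follows from the growth of $u$.

\begin{corollary}\label{Cor}
A minimal graphic map $u:\Si\to\R^m$ with $|u|=o(\rho)$ is constant in each of the following cases:
\begin{enumerate}
\item[(i)] the sectional curvature of $\Si$ is at least $-\kappa\rho^{-2}$ for some $\kappa\ge0$;
\item[(ii)] $u$ has bounded $2$-dilation;
\item[(iii)] $|Du|$ has polynomial growth.
\end{enumerate}
\end{corollary}

Case (i) puts no further condition on $u$. It includes nonnegative sectional curvature and all asymptotically conical Ricci-flat manifolds. Case (ii) always holds for $m=1$. Together with the Harnack inequality of \cite{D0}, used as in the appendix of \cite{D}, it gives back Theorem \ref{Ding}.

The Liouville theorem comes from the following gradient estimate. Put
$$\be_u=\limsup_{x\to\infty}\frac{|u(x)|}{\rho(x)}.$$

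\begin{theorem}\label{Gradient}
There are positive constants $\be_*$ and $c$, depending only on $n,m$, with the following property. If a minimal graphic map $u:\Si\to\R^m$ satisfies $V(r)\le r^N$ for some $N\ge1$ and all large $r$, and $\be_u<\be_*/N$, then
\begin{equation}\label{GE}
\sup_\Si|Du|\le c\,\be_u.
\end{equation}
\end{theorem}

We also prove the counterpart for \eqref{MSS} of the theorem of Cheeger-Colding-Minicozzi \cite{CCM} on harmonic functions of linear growth.

\begin{theorem}\label{Split}
Let $u$ be as in Theorem \ref{Gradient}, with $\be_*=\be_*(n,m)$ sufficiently small, and let $k$ be the dimension of the affine span of $u(\Si)$. Then every tangent cone of $\Si$ at infinity splits off $\R^k$ isometrically. In particular $k\le n$, and $k=n$ only if $\Si$ is isometric to $\R^n$.
\end{theorem}

Two questions are left open for $m\ge2$. We do not know whether the volume condition can be removed on every $\Si$, or whether one-sided bounds on the components of $u$ would suffice.

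The key ingredient is an estimate of Cheng-Yau type \cite{CY} for systems which are close to the Laplace equation and whose coefficients depend only on the Gram matrix $G$ (Theorem \ref{CYsys}). We never differentiate the system. Instead we approximate a solution at each scale by a harmonic map $h$, which would be an exact solution if its Gram matrix were constant. In $L^q$ with $q$ close to $1$, the oscillation of this matrix is bounded \emph{linearly} by the amount that the suprema of finitely many functions $|D\lan h,e\ran|$ drop at the next scale. Hence the errors telescope. We then show that the distance from $u$ to the class of solutions with small gradient decays by a fixed factor from each large scale to the next smaller one. Since this distance stays bounded at infinity, it is zero.

The use of the weak Harnack inequality to compare an oscillation with the drop of a supremum goes back to the regularity theory of Uhlenbeck \cite{U} and Caffarelli \cite{Ca}; compare also \cite{CCM}. The decay argument follows the scheme of De Giorgi and Allard \cite{A}. For other Lipschitz estimates under a lower Ricci bound, see Schulz-Violo \cite{SV} on quasilinear equations and Han-Wang \cite{HW} on a criterion by harmonic replacements.

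\section{Preliminary}

The letter $C$ stands for positive constants depending only on $n,m$, which may change from line to line. We write $|B_r|=\mathcal H^n(B_r)$ and
$$\|\phi\|_{s,r}=\Big(\fint_{B_r}|\phi|^s\Big)^{1/s},\qquad q=\frac{2n}{2n-1}.$$
Matrices carry the Euclidean norm. For a map $h$ into $\R^m$ and $e\in\R^m$, put $h^e=\lan h,e\ran$. The estimates of this section and the next hold with the same constants for balls with any center.

We use the Bishop-Gromov inequality $|B_r|\le(r/s)^n|B_s|$, $s<r$, without further mention. The Sobolev inequality on $\Si$ (see \cite{SC}) gives
\begin{align}
\|\phi\|_{\frac n{n-1},\frac r2}&\le C\big(r\|D\phi\|_{1,r}+\|\phi\|_{1,r}\big)&&\text{for }\phi\in W^{1,1}(B_r),\label{Sob}\\
\|\phi\|_{2,r}&\le Cr\|D\phi\|_{2,r}&&\text{for }\phi\in W_0^{1,2}(B_r).\label{Poi}
\end{align}
If $h$ is harmonic on $B_r$, then $|Dh|$ is subharmonic by the Bochner formula. The mean value inequality of Li-Schoen \cite{LS} and the gradient estimate of \cite{CY} give
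\begin{equation}\label{harm}
\sup_{B_{r/2}}|Dh|\le C\|Dh\|_{1,r},\qquad \sup_{B_{r/2}}\big(|h|+r|Dh|\big)\le C\|h\|_{1,r}.
\end{equation}
Since $1<q<\frac n{n-1}$, Moser's iteration (see \cite[Theorem 8.18]{GT}, and \cite{SC} for manifolds) yields the weak Harnack inequality
\begin{equation}\label{WH}
\|\phi\|_{q,r/2}\le C\inf_{B_{r/2}}\phi
\end{equation}
for every nonnegative, locally Lipschitz, superharmonic function $\phi$ on $B_r$.

\begin{lemma}\label{approx}
Let $w\in W^{1,2}(B_r)$ satisfy $\De w=\dv F$ weakly in $B_r$, with $F\in L^2$.
\begin{enumerate}
\item[(i)] There is a harmonic function $h$ on $B_r$ with $\|Dw-Dh\|_{q,r}\le C\|F\|_{q,r}$.
\item[(ii)] There is a harmonic function $h$ on $B_r$ with $\|w-h\|_{1,r}\le Cr\|F\|_{1,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $F$ by zero to $\Si$.

(i) By Bakry \cite{Ba}, the Riesz transform $R=D(-\De)^{-1/2}$ is bounded on $L^s(\Si)$ for each $1<s<\infty$, with a bound depending only on $s$. The orthogonal projection onto the $L^2$-closure of $\{D\psi\,|\,\psi\in C_c^\infty(\Si)\}$ is $RR^*$, so it is bounded on $L^q$. Write $RR^*F=Dz$ with $z\in W^{1,2}_{loc}(\Si)$. Then $\De z=\dv F$, and we take $h=w-z$.

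(ii) Let $P_t$ be the heat semigroup and $\Gamma_t$ its kernel. From \cite[Theorem 4.7.2]{BGL} and Li-Yau \cite{LY},
\begin{equation}\label{heat}
|DP_t\psi|\le(2t)^{-1/2}\sup_\Si|\psi|,\qquad \Gamma_t(x,y)\le \frac C{\mathcal H^n(B_{\sqrt t}(x))}.
\end{equation}
Put $z_t(x)=\int_\Si\lan D_y\Gamma_t(x,y),F(y)\ran dy$ and $z=\int_0^{r^2}z_t\,dt$. For $\psi\in C_c^\infty(\Si)$ we have $\int z_t\psi=\int\lan DP_t\psi,F\ran$. By duality and \eqref{heat},
$$\int_\Si|z|\le\sqrt2\,r\int_\Si|F|.$$
Replacing $\psi$ by $\De\psi$ and integrating in $t$, we get $\De z=\dv F+z_{r^2}$ as distributions. Since $\Gamma_{r^2}(x,\cdot)=P_{r^2/2}\Gamma_{r^2/2}(x,\cdot)$, \eqref{heat} also gives $|z_{r^2}|\le Cr^{-1}\|F\|_{1,r}$ on $B_r$. Solve $\De\hat z=z_{r^2}$ with $\hat z\in W_0^{1,2}(B_r)$. By \eqref{Poi}, $\|\hat z\|_{2,r}\le Cr\|F\|_{1,r}$. The function $h=w-z+\hat z$ is harmonic by Weyl's lemma and has the required bound.
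\end{proof}

Next we record some algebra. For $P=(P^1,\dots,P^m)\in(T_x\Si)^m$, let $G(P)$ be its Gram matrix and $\la_1\ge\la_2\ge\cdots$ its singular values. Put
\begin{equation}\label{defa}
a(G)=\sqrt{\det(I+G)}\,(I+G)^{-1},\qquad \cA(P)=a(G(P))P,
\end{equation}
so that \eqref{MSS} reads $\dv\cA(Du)=0$. With $v^2=\prod(1+\la_i^2)$ and $\tau^2=\sum\frac{\la_i^2}{1+\la_i^2}$, diagonalizing $G(P)$ gives
\begin{equation}\label{alg}
\lan\cA(P),P\ran=v\tau^2,\qquad|\cA(P)|\le v\tau,\qquad\tau^2\ge\frac{|P|^2}{1+|P|^2},\qquad|P|\le v\tau.
\end{equation}
Moreover $v^{-1}\ge v^{-2}=\prod\big(1-\frac{\la_i^2}{1+\la_i^2}\big)\ge1-\tau^2$, that is,
\begin{equation}\label{vtau}
v\le1+v\tau^2.
\end{equation}
From now on $v$ and $\tau$ are evaluated at $P=Du$. Let $\nabla$ and $\De_M$ be the gradient and Laplacian of $M$. Then $\tau=|\nabla u|$ and $\De_Mu=0$.

\section{Iteration of Gram matrices and gradient estimate for systems}

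In this section $a$ may be any smooth map from a neighborhood of $0$ in the symmetric $m\times m$ matrices to the $m\times m$ matrices, with $a(0)=I$. Constants may depend on $a$, but never on the parameter $\de$ below. We shall use two choices, \eqref{defa} and \eqref{ahat}.

Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For small $\de>0$ define, on all symmetric matrices,
$$b(G)=I+\chi\big(\de^{-2}|G|\big)\big(a(G)-I\big),\qquad\text{and put}\quad\cB(P)=b(G(P))P.$$
Then
\begin{equation}\label{bLip}
|b(G)-I|\le C\de^2,\qquad|b(G)-b(G')|\le C|G-G'|.
\end{equation}
Note that $|G(P)|\le|P|^2\le\sqrt m|G(P)|$. Hence $\cB(P)=a(G(P))P$ for $|P|\le\de$, and $\cB(P)=P$ for $|P|\ge C\de$. Differentiating $\cB(P)-P$, we obtain for all $P,Q$
\begin{equation}\label{Bnear}
|\cB(P)-\cB(Q)-(P-Q)|\le C\de^2|P-Q|.
\end{equation}
We always take $\de$ so small that $C\de^2\le\frac12$ in \eqref{bLip} and \eqref{Bnear}. Consider the truncated system
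\begin{equation}\label{TS}
\dv\cB(Df)=0.
\end{equation}

\begin{lemma}\label{iteration}
There are constants $K\ge1$ and $\de_0\in(0,1/K]$, depending only on $n,m,a$, such that the following holds for $\de\le\de_0$. Let $f\in W^{1,2}(B_r,\R^m)$ be a weak solution of \eqref{TS} with $\|Df\|_{q,r}\le\de$, and put $r_j=8^{-j}r$. Then there are harmonic maps $h_j:B_{r_j}\to\R^m$ and constant symmetric matrices $G_j$, $j\ge0$, with
\begin{gather}
\sup_{B_{r_j}}|Dh_j|+\|Df-Dh_j\|_{q,r_j}\le K\|Df\|_{q,r},\label{it1}\\
\sum_{j=0}^\infty\Big(\|Df-Dh_j\|_{q,r_j}+\|G(Dh_j)-G_j\|_{q,r_j/2}\Big)\le C.\label{it2}
\end{gather}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_m$ be the standard basis of $\R^m$, and let $\cE$ consist of the vectors $E_\alpha$ and $E_\alpha+E_\mu$, $\alpha<\mu$. The map $G\mapsto(G(e,e))_{e\in\cE}$ is a linear isomorphism from the symmetric matrices onto $\R^{\cE}$.

Start with $h_0=0$, and suppose that $h_j$ has been constructed with bounded gradient. Put
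$$\ell_j^e=\sup_{B_{r_j}}|Dh_j^e|,\qquad\ell_j=\sum_{e\in\cE}\ell_j^e,\qquad s_j=\sum_{e\in\cE}\Big(\ell_j^e-\sup_{B_{r_{j+1}}}|Dh_j^e|\Big),\qquad\ep_j=\|Df-Dh_j\|_{q,r_j}.$$
Define $G_j$ by $G_j(e,e)=(\ell_j^e)^2$ for $e\in\cE$. On $B_{r_j}$ we have $|Dh_j|\le\ell_j$ and
$$|G(Dh_j)-G_j|\le C\sum_{e\in\cE}\big((\ell_j^e)^2-|Dh_j^e|^2\big)\le C\ell_j\sum_{e\in\cE}\big(\ell_j^e-|Dh_j^e|\big).$$
Each function $\ell_j^e-|Dh_j^e|$ is nonnegative and superharmonic. Therefore \eqref{WH} gives
\begin{equation}\label{Gram}
\|G(Dh_j)-G_j\|_{q,r_j/2}\le C\ell_js_j.
\end{equation}

Let $w=f-h_j$ and $\bar b=b(G_j)$, which is a constant invertible matrix. From \eqref{TS} and $\De h_j=0$ we get $\De w=\dv F$, where
\begin{align*}
\bar bF&=\bar b\,Df-\cB(Df)\\
&=\big(\bar b-b(G(Dh_j))\big)Dh_j+(\bar b-I)Dw-\big(\cB(Df)-\cB(Dh_j)-Dw\big).
\end{align*}
By \eqref{bLip}, \eqref{Bnear} and \eqref{Gram},
$$\|F\|_{q,r_j/2}\le C\big(\ell_j^2s_j+\de^2\ep_j\big).$$
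Lemma \ref{approx}(i) provides a harmonic map $\phi$ on $B_{r_j/2}$ with $\|Dw-D\phi\|_{q,r_j/2}\le C\|F\|_{q,r_j/2}$. From \eqref{harm},
$$\sup_{B_{r_j/4}}|D\phi|\le C\big(\ep_j+\|F\|_{q,r_j/2}\big).$$
We set $h_{j+1}=h_j+\phi$ on $B_{r_{j+1}}$. Then for some $C_1=C_1(n,m,a)\ge1$,
\begin{equation}\label{rec}
\ep_{j+1}\le C_1\big(\ell_j^2s_j+\de^2\ep_j\big),\qquad\ell_{j+1}\le\ell_j-s_j+C_1\big(\ell_j^2s_j+\ep_j\big).
\end{equation}

Take $K=C_1+2$, and choose $\de_0$ with $C_1(K+1)K^2\de_0^2\le\frac12$. Whenever $\ell_j\le K\de$, \eqref{rec} implies
\begin{equation}\label{mono}
\ell_{j+1}+K\ep_{j+1}\le\ell_j+K\ep_j-\tfrac12s_j-\ep_j.
\end{equation}
Since $\ell_0+K\ep_0=K\|Df\|_{q,r}\le K\de$, induction shows that \eqref{mono} holds for every $j$. This proves \eqref{it1}. Summing \eqref{mono} gives $\sum_j(\frac12s_j+\ep_j)\le K\de\le1$, and \eqref{it2} follows from \eqref{Gram}.
\end{proof}

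\begin{theorem}\label{CYsys}
Let $\de\le\de_0$, and let $f\in W^{1,2}(B_r,\R^m)$ be a weak solution of \eqref{TS} with $\|Df\|_{2,r}\le2^{-n}\de$. Then
$$|Df|\le2^nK\|Df\|_{2,r}\qquad\text{a.e. on }B_{r/2}.$$
\end{theorem}

\begin{proof}
Let $x\in B_{r/2}$ be a Lebesgue point of $|Df|$. The averaged $L^q$ norm of $Df$ on $B_{r/2}(x)$ is at most $2^n\|Df\|_{2,r}\le\de$. Apply Lemma \ref{iteration} on this ball. By \eqref{it1}, the mean of $|Df|$ on $B_{8^{-j}r/2}(x)$ is at most $2^nK\|Df\|_{2,r}$ for each $j$. Now let $j\to\infty$.
\end{proof}

\begin{remark}
The exponent $q$ matters. For $n\ge4$ the weak Harnack inequality fails in $L^2$. An energy comparison would then produce a power of $s_j$ smaller than one in \eqref{rec}, and the term $-s_j$ could not absorb it.
\end{remark}

\section{Decay of the excess and the Liouville theorem}

We return to \eqref{defa} and to a minimal graphic map $u$ on $\Si$. The first lemma improves a rough volume bound to one of the optimal order.

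\begin{lemma}\label{volume}
Put $\Lambda=2^{n+3}$. Let $\psi$ be a positive nondecreasing function on $[r_0,\infty)$ such that $\psi(2r)\le2\psi(r)$, $\Lambda\psi(r)\le r$, and $|u|\le\psi(r)$ on $B_r$, for all $r\ge r_0$. If
\begin{equation}\label{volhyp}
\liminf_{R\to\infty}\Big(\int_{r_0}^R\frac{ds}{\psi(s)}\Big)^{-1}\log V(R)\le\frac1\Lambda,
\end{equation}
then $V(r)\le2|B_r|$ for all $r\ge r_0$.
\end{lemma}

\begin{proof}
Let $\eta$ be Lipschitz with compact support. Testing \eqref{MSS} with $\eta^2u$ and using \eqref{alg}, we get
$$\int_\Si\eta^2v\tau^2\le4\int_\Si v|u|^2|D\eta|^2.$$
Fix $r\ge r_0$, and define $t_0=r$ and $t_{j+1}=t_j+\Lambda\psi(t_j)\le2t_j$. Let $\eta$ equal $1$ on $B_{t_j}$ and decrease linearly in $\rho$ to $0$ on $\partial B_{t_{j+1}}$. On $B_{t_{j+1}}$ we have $|u|\le2\psi(t_j)$. So \eqref{vtau} gives
$$V(t_j)\le|B_{t_j}|+16\Lambda^{-2}V(t_{j+1})\le2^{nj}|B_r|+4^{-n-1}V(t_{j+1}).$$
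By iteration,
\begin{equation}\label{Vit}
V(r)\le2|B_r|+4^{-(n+1)j}V(t_j)\qquad\text{for all }j.
\end{equation}
If $t_j\le R<t_{j+1}$, then $\int_r^Rds/\psi\le(j+1)\Lambda$. Thus by \eqref{volhyp} there is a number $A$ such that $\log V(t_j)\le A+2j$ for infinitely many $j$. Since $4^{n+1}>e^2$, the last term in \eqref{Vit} tends to zero along these $j$.
\end{proof}

For a map $f:B_r\to\R^m$, define the excess of $u$ relative to $f$ by
$$E(f,r)=\frac1{r^2}\fint_{B_r}|u-f|^2v.$$
The weight $v$ allows us to control the steep part of $M$.

\begin{lemma}\label{decay}
There are constants $c\ge1$ and $\be_0>0$, depending only on $n,m$, with the following property. Let $0<\be\le\be_0$ and $|u|\le\be r$ on $B_r$. Let $f$ be a weak solution of \eqref{MSS} on $B_r$ with $|Df|\le c\be$ and $E(f,r)\le4\be^2$. Then there is a weak solution $\tilde f$ of \eqref{MSS} on $B_{r/8}$ with
$$|D\tilde f|\le c\be,\qquad E(\tilde f,r/8)\le\tfrac12E(f,r).$$
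\end{lemma}

\begin{proof}
By scaling we may take $r=1$. We shall choose first $c$, then $\de\le\de_0$, and finally $\be_0$ with
\begin{equation}\label{order}
\be_0\le\de^3,\qquad20c\be_0\le\de.
\end{equation}
Until $c$ is fixed, the constants $C$ do not depend on it, and they never depend on $\de$ or $\be$. Put $w=u-f$ and $\ep=E(f,1)^{1/2}\le2\be$. Since $|Df|\le\de$, the map $f$ also solves \eqref{TS}. We have $\|f\|_{2,1}\le3\be$, so the Caccioppoli inequality for \eqref{TS} gives
\begin{equation}\label{Df}
\|Df\|_{2,1/2}\le C\be.
\end{equation}

\emph{Step 1. An energy estimate for $w$.} Let $Z=\{|Du|>\de\}$ and $Y=\cA(Du)-\cA(Df)$, so that $\dv Y=0$. Define $\cD=|Dw|^2$ outside $Z$, and $\cD=v\tau^2$ on $Z$. We claim that
\begin{equation}\label{point}
\lan Y,Dw\ran\ge\tfrac12\cD,\qquad|Y|\le2\sqrt{v\cD},\qquad|Dw|\le2\sqrt{v\cD}.
\end{equation}
Outside $Z$ this follows from \eqref{Bnear}. On $Z$ we have $\tau\ge\de/2\ge10c\be$ and $|\cA(Df)|\le2c\be$. Then \eqref{alg} gives $|Y|\le2v\tau$, $|Dw|\le2v\tau$ and
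$$\lan Y,Dw\ran=v\tau^2-\lan\cA(Du),Df\ran-\lan\cA(Df),Dw\ran\ge v\tau(\tau-5c\be)\ge\tfrac12v\tau^2.$$
This proves \eqref{point}. Testing $\dv Y=0$ with $\eta^2w$ yields $\int\eta^2\cD\le64\int v|w|^2|D\eta|^2$. Consequently,
\begin{equation}\label{energy}
\fint_{B_{1/2}}\cD\le C\ep^2,\qquad\fint_{B_{1/2}}v\,\mathbf 1_Z\le C\de^{-2}\ep^2.
\end{equation}
By \eqref{point}, $|D|w|^2|\le4\sqrt{v|w|^2}\sqrt{\cD}$. Applying \eqref{Sob} to $|w|^2$, we obtain
\begin{equation}\label{higher}
\|w\|_{\frac{2n}{n-1},\frac14}\le C\ep.
\end{equation}

\emph{Step 2. Harmonic approximation.} We have $\De w=\dv F$ with $F=Dw-Y$. Here $|F|\le C\de^2|Dw|$ outside $Z$, and $|F|\le4v\tau\le8\cD/\de$ on $Z$. From \eqref{energy} and \eqref{order},
$$\|F\|_{1,1/2}\le C\big(\de^2\ep+\de^{-1}\ep^2\big)\le C\de^2\ep.$$
By Lemma \ref{approx}(ii), there is a harmonic map $h$ on $B_{1/2}$ with $\|w-h\|_{1,1/2}\le C\de^2\ep$. In particular $\|h\|_{1,1/2}\le C\ep$, and \eqref{harm} gives
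\begin{equation}\label{hbound}
\sup_{B_{1/4}}\big(|h|+|Dh|\big)\le C\ep.
\end{equation}
Using \eqref{higher} and \eqref{hbound}, we interpolate between $L^1$ and $L^{\frac{2n}{n-1}}$ to get
\begin{equation}\label{wh}
\|w-h\|_{2,1/4}\le C\de^{\frac2{n+1}}\ep.
\end{equation}

\emph{Step 3. The new solution.} By \eqref{Bnear}, $\cB$ is Lipschitz and strongly monotone. So \eqref{TS} has a solution $\tilde f$ on $B_{1/4}$ with $\zeta=\tilde f-f-h\in W_0^{1,2}(B_{1/4},\R^m)$. The equations for $\tilde f$, $f$ and $h$ give
\begin{align*}
\frac12\int|D\zeta|^2&\le\int\lan\cB(D\tilde f)-\cB(Df+Dh),D\zeta\ran\\
&=-\int\lan\cB(Df+Dh)-\cB(Df)-Dh,D\zeta\ran\le C\de^2\int|Dh||D\zeta|.
\end{align*}
With \eqref{hbound} and \eqref{Poi} it follows that
\begin{equation}\label{zeta}
\|\zeta\|_{2,1/4}+\|D\zeta\|_{2,1/4}\le C\de^2\ep.
\end{equation}
Combining \eqref{Df}, \eqref{hbound} and \eqref{zeta}, we find $\|D\tilde f\|_{2,1/4}\le C_2\be$ with $C_2=C_2(n,m)\ge1$. We now fix $c=2^nKC_2$. Then $C_2\be\le2^{-n}\de$ by \eqref{order}, and Theorem \ref{CYsys} shows that $|D\tilde f|\le c\be\le\de$ on $B_{1/8}$. Hence $\tilde f$ solves \eqref{MSS} there.

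From \eqref{wh} and \eqref{zeta}, $\|u-\tilde f\|_{2,1/8}\le C\de^{\frac2{n+1}}\ep$. In particular $\|\tilde f\|_{2,1/8}\le C\be$, so the gradient bound for $\tilde f$ gives $|u-\tilde f|\le C\be$ on $B_{1/8}$. Outside $Z$ we have $v\le e^{\de^2/2}\le2$, and on $Z$ we use \eqref{energy}. Thus
$$E(\tilde f,1/8)\le C\big(\de^{\frac4{n+1}}+\be^2\de^{-2}\big)\ep^2\le C\de^{\frac4{n+1}}\ep^2.$$
It remains to choose $\de$ so that the right side is at most $\frac12\ep^2$.
\end{proof}

\begin{theorem}\label{core}
Let $0<\be\le\be_0$. If $\sup_{B_r}|u|\le\be r$ and $V(r)\le2|B_r|$ for all $r\ge r_0$, then $|Du|\le c\be$ on $\Si$.
\end{theorem}

\begin{proof}
Let $E(r)$ be the infimum of $E(f,r)$ over all weak solutions $f$ of \eqref{MSS} on $B_r$ with $|Df|\le c\be$. The choice $f=0$ shows that $E(r)\le2\be^2$ for $r\ge r_0$. Applying Lemma \ref{decay} along a minimizing sequence, we get $E(r/8)\le\frac12E(r)$ for these $r$. Hence
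$$E(r)\le2^{-j}E(8^jr)\le2^{1-j}\be^2\qquad\text{for all }j\ge1,$$
and $E(r)=0$. So $u$ is a limit in $L^2(B_r)$ of maps with gradient at most $c\be$, which implies $|Du|\le c\be$ on $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gradient}]
Take $\be_*\le\min\{\be_0,1/\Lambda\}$ and any $\be\in(\be_u,\be_*/N)$. There is $r_0$ such that $|u|\le\be r$ on $B_r$ for all $r\ge r_0$. Since $N\be\le1/\Lambda$, Lemma \ref{volume} applies with $\psi(r)=\be r$. Theorem \ref{core} gives $|Du|\le c\be$, and we let $\be\to\be_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
The first assertion is the case $\be_u=0$ of Theorem \ref{Gradient}. If $u$ is bounded and $\log V(r)=o(r)$, then Lemma \ref{volume} applies with a constant $\psi$ and a large $r_0$. Theorem \ref{core} then gives $|Du|\le c\be$ for every $\be\in(0,\be_0]$.
\end{proof}

\section{Splitting at infinity}

We first show that no component of $u$ can lose its slope at infinity.

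\begin{lemma}\label{nondeg}
There is $\theta=\theta(n,m)>0$ such that every minimal graphic map with $\sup_\Si|Du|\le\theta$ satisfies
$$\sup_\Si|Du^e|\le C\liminf_{r\to\infty}\|Du^e\|_{2,r}\qquad\text{for all }e\in\R^m.$$
\end{lemma}

\begin{proof}
For a function $\phi$ on $\Si$, let $\gamma\in\R^m$ have the entries $\lan Du^\alpha,D\phi\ran$. The inverse of the induced metric on $M$ is $I-Du^T(I+G)^{-1}Du$. Hence the equation $\De_M\phi=0$ reads
$$\dv\big(vD\phi-\gamma^Ta(G)Du\big)=0.$$
In this case $f=(u,\phi):\Si\to\R^{m+1}$ solves $\dv\big(\hat a(G(Df))Df\big)=0$, where
\begin{equation}\label{ahat}
\hat a\begin{pmatrix}G&\gamma\\ \gamma^T&s\end{pmatrix}
=\begin{pmatrix}a(G)&0\\-\gamma^Ta(G)&\sqrt{\det(I+G)}\end{pmatrix}.
\end{equation}
Note that $\hat a(0)=I$. Let $\hat K$ and $\hat\de_0$ be the constants of Section 3 for $\hat a$, and put
$$t=2^{-n-1}\hat\de_0,\qquad\theta=2^{-n-1}t/\hat K.$$
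We may assume that $u^e$ is not constant. Let $\phi$ be the positive multiple of $u^e$ with $\sup_\Si|D\phi|=t$. Then $|Df|\le2^{-n}\hat\de_0$, so $f$ solves the truncated system for $\hat a$ with $\de=\hat\de_0$. Letting $r\to\infty$ in Theorem \ref{CYsys}, we get
$$t\le2^n\hat K\Big(\theta+\liminf_{r\to\infty}\|D\phi\|_{2,r}\Big)=\frac t2+2^n\hat K\liminf_{r\to\infty}\|D\phi\|_{2,r}.$$
The lemma follows by homogeneity.
\end{proof}

We use the following consequence of Cheeger-Colding theory (see \cite{CC,CCM}). Suppose that complete pointed $n$-manifolds $(\Si_i,p_i)$ of nonnegative Ricci curvature converge to $X$, and that $L_i\to\infty$. Let $\Phi_i:B_{L_i}(p_i)\to\R^k$ be harmonic maps with uniformly bounded gradients and
\begin{equation}\label{crit}
\lim_{i\to\infty}\fint_{B_L(p_i)}|G(D\Phi_i)-I|=0\qquad\text{for each }L\ge1.
\end{equation}
Then $X$ splits off $\R^k$ isometrically.

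\begin{proof}[Proof of Theorem \ref{Split}]
Choose $\be_*$ so small that \eqref{GE} gives $|Du|\le\min\{\theta,\de_0\}$. We may assume that $k\ge1$ and, after a rigid motion of $\R^m$, that the affine span of $u(\Si)$ is $\R^k\times\{0\}$. Then $e\mapsto\sup_\Si|Du^e|$ is a norm on $\R^k$. The matrices $\fint_{B_r}G(Du)$ are bounded, so by Lemma \ref{nondeg} there is $\sigma>0$ such that
\begin{equation}\label{lower}
\fint_{B_r}G(Du)\ge\sigma I\quad\text{on }\R^k\qquad\text{for all large }r.
\end{equation}

Let $\omega(r)$ be the infimum of
$$\|Du-Dh\|_{q,r}+\|G(Dh)-\bar G\|_{q,r/2}$$
over all harmonic maps $h:B_r\to\R^m$ with $|Dh|\le1$ and all symmetric matrices $\bar G$. Lemma \ref{iteration}, applied to $f=u$ with $\de=\de_0$ and $r=8^J$, gives $\sum_{j=0}^J\omega(8^j)\le C$ for every $J$. Hence $\omega(8^j)\to0$. Choose pairs $(h_j,\bar G_j)$ on $B_{8^j}$ for which the above quantity tends to zero. By \eqref{lower}, the upper left $k\times k$ block $S_j$ of $\bar G_j$ is at least $\frac\sigma2I$ for large $j$. The harmonic maps $\Psi_j=S_j^{-1/2}(h_j^1,\dots,h_j^k)$ then have uniformly bounded gradients, and
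$$\eta_j=\fint_{B_{8^j/2}}|G(D\Psi_j)-I|\longrightarrow0.$$

Let $X$ be the limit of $(R_i^{-1}\Si,p)$, where $R_i\to\infty$. Choose $L_i\ge1$ tending to infinity so slowly that $L_i^n\sup\{\eta_j\,|\,8^j\ge R_i\}\to0$. Define $j_i$ by $L_iR_i\le8^{j_i}/2<8L_iR_i$. By volume comparison, the maps $\Phi_i=R_i^{-1}\Psi_{j_i}$ satisfy \eqref{crit} on the rescaled manifolds. Therefore $X$ splits off $\R^k$.

The Hausdorff dimension of $X$ is at most $n$. So $k\le n$, and $X=\R^n$ if $k=n$. In the latter case $\Si=\R^n$ by Colding's volume convergence theorem \cite{Co} and the equality case of the Bishop-Gromov inequality.
\end{proof}

\section{Appendix}

Here we verify the volume condition in the three cases of Corollary \ref{Cor}, which then follows from Theorem \ref{Liouville}. Case (iii) is immediate from $v\le(1+|Du|^2)^{n/2}$.

In case (i) we adapt a device of Colding-Minicozzi \cite{CM}, who modify a radial function by a large multiple of the squared height. Put $A=\frac12(1+\sqrt{1+4\kappa})$. By the Hessian comparison theorem, the eigenvalues of $D^2\rho^2$ are at most $2A$ off the cut locus. As $M$ is minimal and $\rho^2$ is locally semiconcave, $\De_M\rho^2\le2nA$ in the sense of distributions. Since $\De_M|u|^2=2\tau^2$, the function $\xi=\rho^2-2nA|u|^2$ satisfies
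$$\De_M\xi\le2nA(1-2\tau^2).$$
Suppose that $8nA\be_u^2<1$. Then $2nA|u|^2\le r^2$ on $B_{2r}$ for large $r$. The function $\phi=\max\{2r^2-\xi,0\}$ on $B_{2r}$ has compact support, is at most $3r^2$, and is at least $r^2$ on $B_r$. Extending it by zero, we have
$$0\le\int_M|\nabla\phi|^2=-\int_M\lan\nabla\phi,\nabla\xi\ran\le2nA\int_\Si\phi v(1-2\tau^2).$$
With \eqref{vtau}, this gives $\int_\Si\phi v\le2\int_\Si\phi$. Hence $V(r)\le6|B_{2r}|$ for large $r$.

In case (ii), let $\la_1\la_2\le L$, and let $C'$ denote constants depending on $n,m,L$. For $i\ge2$ we have $\la_i\le\sqrt L$, so $v\le C'(1+\la_1)$ and $v\la_i\le C'$. The singular values $v\la_i/(1+\la_i^2)$ of $\cA(Du)$ are therefore at most $C'$ for all $i\ge1$. Test \eqref{MSS} with $\eta u$, where $\eta$ is the standard cut-off function between $B_r$ and $B_{2r}$. By \eqref{alg} and \eqref{vtau},
$$V(r)\le|B_r|+C'r^{-1}|B_{2r}|\sup_{B_{2r}}|u|.$$

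Thus $V(r)=O(r^n)$ in case (i) whenever $8nA\be_u^2<1$, and in case (ii) whenever $\be_u<\infty$. Under these conditions the volume hypothesis of Theorems \ref{Gradient} and \ref{Split} holds with $N=n+1$.

\end{document}
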